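\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\arraystretch}{1.2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof for minimal singular vectors]
{On the classification of minimal singular vectors in types $B$ and $C$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra of type $B$ or $C$, and let $\kappa$ be a noncritical level at which the vertex algebra $V^\kappa(\g)$ is not simple. Jiang and Wu recently classified its singular vectors of least conformal weight. We give a short proof of their classification, including multiplicity one and all exceptional levels. We split the Jantzen sum into pieces whose lowest terms correspond to rectangular diagrams with at most two rows or at most two columns. We also recover, by an alcove argument, the associated Weyl elements in the Kashiwara--Tanisaki character formula.
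\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of type $B_n$ $(n\ge2)$ or $C_n$ $(n\ge3)$, with dual Coxeter number $h^\vee$. Let $N_\kappa(\g)$ be the maximal ideal of the universal affine vertex algebra $V^\kappa(\g)$ at a level $\kappa\ne-h^\vee$. Gorelik and Kac \cite[Theorem~0.2.1]{GK07} showed that $N_\kappa(\g)\neq0$ exactly when
\begin{equation}\label{level}
2(\kappa+h^\vee)=\frac pq,\qquad p\in\ZZ_{\ge2},\quad q\in\ZZ_{\ge1},\quad \gcd(p,q)=1.
\end{equation}
We assume \eqref{level} throughout. At admissible levels a single singular vector generates $N_\kappa(\g)$ \cite{KW88}. At the other levels, a first task is to find the \emph{minimal} singular vectors, those of least conformal weight in $N_\kappa(\g)$.

Their weights were found by Jiang and Song in the simply-laced types and by Jiang and Zhang in types $F_4$ and $G_2$; see the introduction of \cite{JSW26} for these works. Types $B$ and $C$ were settled by Jiang and Wu \cite[Theorems~4.7, 4.8, 5.7, 5.8 and Corollary~5.11]{JW26}. For each of the two types, they compute every coefficient of the Jantzen sum as a function on several regions of lattice points, and then search these regions for the first nonzero coefficient. Generators of the whole ideal have since been determined by Jin in type $A$ \cite{Jin26} and by Jiang, Song and Wu in all types \cite{JSW26}. The latter work relies on Kazhdan--Lusztig cells and on coherent sheaves on the Springer resolution.

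We give a short proof of the classification of \cite{JW26}, stated here as Theorems~\ref{B1} and~\ref{B2} for type $B$ and Theorems~\ref{C1} and~\ref{C2} for type $C$. The idea is to group the terms of the Jantzen sum by the position $b$ of the reflecting hyperplane, rather than by degree. One identity, valid in both types, writes each group as a sum over an interval. Its lowest term sits at the end of the interval, and corresponds to a rectangular diagram. It then suffices to minimize an explicit function of the single variable $b$. This can fail, through cancellation or vanishing of rectangles, only if $p\mid 4n+4$ in type $B$, or if $p\mid n+1$ or $p=n+2$ in type $C$. In those cases one also inspects the next term. Small values of $p$ and the sporadic pairs $(p,n)$ of \cite{JW26} are instances of the general statements.

As in \cite{GK07,JW26}, we start from the determinant formula and straighten alternating sums by signed permutations. The positivity of the first coefficient, and the writing of degrees as products $ab$, also appear in \cite{JW26}. Our notation is modelled on the bead moves of the Jantzen--Schaper formula; cf.\ \cite{JM97}. The new steps are Lemmas~\ref{split} and~\ref{leading} and the minimization based on them. Apart from finite-dimensional representation theory, the classification uses only the sum formula in Theorem~\ref{GK}.

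Jiang and Wu also identify the longest coset representatives which label the vacuum and the minimal singular vectors in the character formula of \cite{KT00}. We reprove this as Theorem~\ref{cosets}.

Section~2 fixes notation and recalls the sum formula. Section~3 contains the argument common to both types. Sections~4 and~5 complete the classification and match it with the lists of \cite{JW26}. Section~6 treats the Weyl elements.

\section{Preliminaries}

\subsection{Affine Lie algebras and affine vertex algebras}
We follow the conventions of \cite{Kac90}, with $(\alpha|\alpha)=2$ for long roots. The root system $\Delta$ consists of the $\pm e_i\pm e_j$ $(i<j)$ together with the $\pm e_i$ in type $B$, or the $\pm2e_i$ in type $C$. Thus $(e_i|e_j)=\delta_{ij}$ in type $B$ and $(e_i|e_j)=\frac12\delta_{ij}$ in type $C$. The Weyl group $W$ consists of the signed permutations, and the Weyl vector $\rho$ has coordinates $\rho_i=\rho_1+1-i$. We put $\omega_i=e_1+\dots+e_i$ for $1\le i\le n$ in both types, and use the constants
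\[
\begin{array}{c|c|c|c|c|c}
&\rho_1&L=2\rho_1+1&\ell&m&\bar p\\ \hline
B_n&n-\frac12&2n&p/\gcd(p,2)&p&p\\
C_n&n&2n+1&p&\operatorname{lcm}(p,2)&2p
\end{array}
\]
Note that $m\in\{\ell,2\ell\}$. For an integral weight $x$, put
\[
\chi(x)=\frac{\sum_{w\in W}\det(w)e^{wx}}{\sum_{w\in W}\det(w)e^{w\rho}} .
\]
Then $\chi(wx)=\det(w)\chi(x)$. For dominant $\nu$, the element $\chi_\nu:=\chi(\rho+\nu)$ is the character of the simple module $L_\g(\nu)$.

The vacuum module $V^\kappa(\g)$ is the $\widehat\g$-module induced from the one-dimensional module on which $\g[t]$ acts by zero and the central element by $\kappa$. For a submodule $M$, let $M[c]$ be its component of conformal weight $c$, and put $\ch M=\sum_c z^c\ch M[c]$. Our aim is to find a number $D_p$ and a set $\cS$ of dominant weights such that
\begin{equation}\label{goal}
N_\kappa(\g)[c]=0\quad(c<qD_p),\qquad
N_\kappa(\g)[qD_p]\cong\bigoplus_{\nu\in\cS}L_\g(\nu).
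\end{equation}
The positive modes kill the lowest component of $N_\kappa(\g)$. So \eqref{goal} says that the minimal singular vectors have exactly the weights
\[
\lambda_\nu=\kappa\Lambda_0-qD_p\delta+\nu\qquad(\nu\in\cS),
\]
and that each is determined by its weight up to a scalar.

\subsection{Shapovalov form and Jantzen filtration}
Deforming the level in the Shapovalov form gives the Jantzen filtration $V^\kappa(\g)\supset\cF^1\supset\cF^2\supset\cdots$ by submodules, with $\cF^1=N_\kappa(\g)$. Jantzen's sum formula and the Gorelik--Kac determinant give the following identity.

\begin{theorem}[\cite{Jan77,GK07}]\label{GK}
For $\kappa\ne-h^\vee$,
\[
\sum_{i\ge1}\ch\cF^i=\ch V^\kappa(\g)\cdot\sum_{(\alpha,r,j)}\chi(\rho+r\alpha)\,z^{rj},
\]
where the sum is over $\alpha\in\Delta$ and $r,j\in\ZZ_{\ge1}$ such that
$2j(\kappa+h^\vee)=r(\alpha|\alpha)+2(\rho|\alpha)$.
\end{theorem}

The triple $(\alpha,r,j)$ corresponds to the $r$-th factor of the determinant attached to the real root $j\delta-\alpha$. Imaginary roots contribute only at the critical level.

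\section{\texorpdfstring{Minimal conformal weights of $N_\kappa(\g)$}{Minimal conformal weights}}

The number $r(\alpha|\alpha)+2(\rho|\alpha)$ is an integer. So it has the form $jp/q$ with $j\ge1$ exactly when it lies in $p\ZZ_{>0}$. We therefore consider the formal sum
\[
J=\sum_{\substack{\alpha\in\Delta,\ r\ge1\\ r(\alpha|\alpha)+2(\rho|\alpha)\in p\ZZ_{>0}}}\chi(\rho+r\alpha).
\]
We grade it by giving $\chi(x)$ the \emph{energy} $\sum_i(x_i^2-\rho_i^2)$, which is $W$-invariant.

\begin{lem}\label{reduce}
Suppose that the nonzero component of $J$ of least energy is $\sum_{\nu\in\cS}\pm\chi_\nu$, where $\cS$ is a set of dominant weights, and write its energy as $\bar pD_p$. Then all the signs are $+$, and \eqref{goal} holds.
\end{lem}

\begin{proof}
In Theorem~\ref{GK} we have $(\rho+r\alpha|\rho+r\alpha)-(\rho|\rho)=rjp/q$. Hence the terms of energy $\bar pD$ are those multiplied by $z^{qD}$. Since $\ch V^\kappa(\g)=1+O(z)$, the character $\sum_i\ch\cF^i[c]$ is zero for $c<qD_p$ and is the given component for $c=qD_p$. The signs are therefore positive. A constituent of $\cF^2[qD_p]\subset\cF^1[qD_p]$ would be counted twice, so $\cF^2[qD_p]=0$.
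\end{proof}

Let $I=\{-\rho_1,-\rho_1+1,\dots,\rho_1\}$. The letters $v,v'$ always denote distinct elements of $I$. For $v=\pm\rho_i$ put $f_v=\pm e_i$. For $u,u'\in\rho_1+\ZZ$ define
\[
[v\to u]=\chi\bigl(\rho+(u-v)f_v\bigr),\qquad
[v,v'\to u,u']=\chi\bigl(\rho+(u-v)f_v+(u'-v')f_{v'}\bigr).
\]
By convention the first symbol is zero if $v=0$, and the second is zero if $vv'(v+v')=0$. We call $v,v'$ the sources and $u,u'$ the targets. The antisymmetry of $\chi$ gives two rules.
\begin{enumerate}
\item[(R1)] A symbol changes sign when one entry is negated, or when its two targets or its two sources are interchanged.
\item[(R2)] A symbol vanishes if some target lies in $I$ and is not a source up to sign.
\end{enumerate}

A positive multiple $b$ of $\ell$ will be called an \emph{index}. For an index $b$, put
\[
y=y_b=\min(\rho_1,\,b-\rho_1-1),\qquad
\epsilon_b=\mathbf 1(m=\ell\text{ and }b/\ell\text{ is odd})-\mathbf 1(b/2\in I),
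\]
where $\mathbf 1(\cdot)$ is the indicator of a condition. Thus $y$ is the largest $v\in I$ with $b-v>\rho_1$.

\begin{lem}\label{split}
We have $J=\sum_bJ_b$, summed over all indices, where
\begin{equation}\label{Jb}
J_b=\sum_{v'<v\le y}[v,v'\to b-v',b-v]+\sum_{v\le y}[v\to2b-v]+\epsilon_b\sum_{v\le y}[v\to b-v].
\end{equation}
\end{lem}

\begin{proof}
For $\alpha=f_v+f_{v'}$, put $b=r+v+v'$. The condition in the definition of $J$ becomes $b\in\ell\ZZ_{>0}$. For $\alpha=f_v$ in type $B$ put $b=r+2v$, and for $\alpha=2f_v$ in type $C$ put $b=2r+2v$. The condition becomes $b\in m\ZZ_{>0}$. Hence $J=\sum_{b\in\ell\ZZ_{>0}}P_b+\sum_{b\in m\ZZ_{>0}}H_b$, where
\[
P_b=\sum_{v'<v,\ v+v'<b}[v,v'\to b-v',b-v],\qquad H_b=\sum_{2v<b}[v\to b-v].
\]
As $m\in\{\ell,2\ell\}$, this can be written
\begin{equation}\label{regroup}
J=\sum_{b\in\ell\ZZ_{>0}}\bigl(P_b+H_{2b}+\mathbf 1(m=\ell\text{ and }b/\ell\text{ is odd})\,H_b\bigr).
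\end{equation}
In $H_b$ we have $b-v>|v|$, so (R2) gives $H_b=\sum_{v\le y}[v\to b-v]$.

The terms of $P_b$ with $v\le y$ form the first sum in \eqref{Jb}. If $v>y$, the target $b-v$ lies in $I$ and exceeds both $-v$ and $v'$. By (R2) the term vanishes unless $b-v=v$ or $b-v=-v'$. This leaves two families, which we evaluate by (R1):
\[
\begin{array}{lll}
v=b/2\in I,\quad v'<b/2:&&[v,v'\to b-v',v]=-[v'\to b-v'],\\
v'=v-b,\quad y<v<b:&&[v,v'\to 2b-v,-v']=-[v\to2b-v].
\end{array}
\]
These formulas can fail only at $(v,v')=(b/2,-b/2)$, the one pair common to the two families. There the term of $P_b$ is zero, and so is the sum $-[-v\to3v]-[v\to3v]$ of the two right-hand sides. The terms of $P_b$ with $v>y$ therefore add up to
\[
-\mathbf 1(b/2\in I)\,H_b-\sum_{y<v<b}[v\to2b-v].
\]
Substituting this and $H_{2b}=\sum_{v<b}[v\to2b-v]$ into \eqref{regroup} proves the lemma.
\end{proof}

Call an index \emph{thin} if $\epsilon_b\ne0$, and \emph{thick} otherwise. From the definition of $\epsilon_b$, the thin indices are the following:
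\begin{equation}\label{thin}
\begin{array}{c|c|c}
&b\le2n\quad(\epsilon_b=-1)&b>2n\quad(\epsilon_b=1)\\ \hline
B_n&p\text{ even and }b\text{ odd}&p\text{ odd and }b\text{ odd}\\
C_n&b/p\text{ even}&p\text{ even and }b/p\text{ odd}
\end{array}
\end{equation}
The \emph{thickness} $t_b$ is $1$ for thin $b$ and $2$ for thick $b$. Put
\[
a_b=t_b+|b-L|,\qquad g_t(x)=tx\,(t+|x-L|),\qquad G(b)=g_{t_b}(b)=t_ba_bb .
\]
For $x>0$ we have $g_1(x)<g_2(x)$, and both functions increase strictly on $[L,\infty)$. The terms of the three sums in \eqref{Jb} have energies
\begin{equation}\label{energies}
2b(b-v-v'),\qquad 4b(b-v),\qquad b(b-2v),
\end{equation}
respectively. We assign these energies also to the symbols that vanish by convention. The third sum is omitted when $b$ is thick.

\begin{lem}\label{leading}
Let $b$ be an index, $t=t_b$ and $a=a_b$. All terms of the first two sums in \eqref{Jb} have energy at least $g_2(b)$. One term $T_b$ of $J_b$ has energy $G(b)$, and all other terms have greater energy. If $b>2n$, then $T_b=\chi_{a\omega_t}$. If $b\le2n$, then $a+b=L+t$ and
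\[
T_b=\begin{cases}
\chi_{t\omega_a}&\text{if }a\le n,\\
\pm\chi_{t\omega_b}&\text{if }b\le n,\\
0&\text{if }a,b>n.
\end{cases}
\]
The sign in the second line is $+$ if $\g$ is of type $B$ and $b$ is thin, and $-$ otherwise.
\end{lem}

\begin{proof}
We have $b-2y=1+|b-L|$. By \eqref{energies}, the energy in the third sum is at least $g_1(b)$, with equality only at $v=y$. In the first sum it is at least $2b(b-2y+1)=g_2(b)$, with equality only at $(y,y-1)$. In the second it is at least $2b(2b-2y)\ge g_2(b)$, and the last inequality is strict for $b\ge2$. By \eqref{thin} a thick index is at least $2$, and then $y-1\in I$. This proves the assertions on energies, with
\[
T_b=\epsilon_b[y\to b-y]\quad(t=1),\qquad T_b=[y,y-1\to b-y+1,b-y]\quad(t=2).
\]

If $b>2n$, then $y=\rho_1$, and $T_b$ adds $a$ to the first $t$ coordinates of $\rho$. If $b\le2n$, then $b-y=\rho_1+1$. For $a\le n$ the sources are $\rho_a$, or $(\rho_{a-1},\rho_a)$, and sorting the coordinates gives $(-1)^a\chi_{\omega_a}$, or $\chi_{2\omega_a}$. For $b\le n$ they are $-\rho_b$, or $(-\rho_b,-\rho_{b-1})$, and we get $(-1)^{b-1}\chi_{\omega_b}$, or $-\chi_{2\omega_b}$. When $t=1$, the number $a$ is even, while $b$ is odd in type $B$ and even in type $C$. This gives the stated signs. Finally, if $a,b>n$, the sources are $0$, $(\frac12,-\frac12)$, $(1,0)$ or $(0,-1)$, so $T_b=0$.
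\end{proof}

When $T_b\neq0$, write $T_b=\pm\chi_{\nu_b}$. Let $\cB$ be the finite set of indices at which $G$ is least, and put
\[
s=\lfloor2n/\ell\rfloor .
\]

\begin{prop}\label{generic}
Suppose that every $b\in\cB$ with $b\le2n$ satisfies
\begin{equation}\label{star}
\min(a_b,b)\le n,\quad\text{and $a_b$ is not an index of thickness $t_b$.}
\end{equation}
\begin{enumerate}
\item Statement \eqref{goal} holds with $\bar pD_p=\min G$ and $\cS=\{\nu_b:b\in\cB\}$.
\item If $b\in\cB$ is neither $s\ell$ nor $(s+1)\ell$, then $b<s\ell$, the index $b$ is thin, and $s\ell$ is thick. Moreover, $b=\ell$ in type $B$ and $b=(s-1)\ell$ in type $C$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemmas~\ref{split} and~\ref{leading}, the part of $J$ of energy at most $\min G$ is $\sum_{b\in\cB}T_b$. These terms are nonzero by \eqref{star}. The diagram of $\nu_b$ is a rectangle with sides $t_b\le\min(a_b,b)$. Since $t_ba_bb$ is constant on $\cB$, the weight $\nu_b$ determines $t_b$ and the set $\{a_b,b\}$. So if $b<b'$ in $\cB$ have the same weight, then $t_b=t_{b'}$ and $a_b=b'>b$. This forces $b\le2n$ and contradicts \eqref{star}. Hence Lemma~\ref{reduce} applies. It also gives $T_b=+\chi_{\nu_b}$ for all $b\in\cB$.

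(2) Suppose that $b>(s+1)\ell$. Beyond $2n$ the thickness has period $2\ell$ and both $g_t$ increase, so $b$ equals $(s+2)\ell$ and is thin. By \eqref{thin}, $\ell=p$, and both $s$ and $d=L-s\ell$ are odd and positive. We have $G(b)=(2\ell-d+1)b$, and in each case there is a smaller value:
\[
\begin{array}{ll}
G(b-\ell)\le2(\ell-d+2)(b-\ell)<G(b)&\text{if }d\ge3,\\
G(s\ell)\le6s\ell<G(b)&\text{if }d=1,\ \ell\ge3,\\
G(4)=4(2n-2)<G(b)&\text{if }d=1,\ \ell=2\ \text{(type $C$)}.
\end{array}
\]
Thus $b<s\ell$.

Suppose first that $\g$ is of type $B$ and $b$ is thin. Then $\ell$ is odd and thin, and every thin $c\le2n$ satisfies $G(c)-G(\ell)=(a_c-\ell)(c-\ell)$. Since $a_b>\ell$, we get $b=\ell$. If $s\ell$ were thin, then $a_{s\ell}\le\ell$ would be even, and the same identity would give $G(s\ell)<G(\ell)$.

In all other cases the sign of $T_b$ forces $a_b\le n<b$. Then $g_{t_b}$ decreases strictly on $[b,L]$, so every index in $(b,2n]$ has thickness greater than $t_b$. Hence $b$ is thin and $\g$ is of type $C$. There thin and thick indices alternate up to $2n$, so $b=(s-1)\ell$.
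\end{proof}

\section{\texorpdfstring{Type $B_n$}{Type Bn}}

Let $\g$ be of type $B_n$, $n\ge2$. Recall that $\ell=p/\gcd(p,2)$ and $s=\lfloor2n/\ell\rfloor$. Call $p$ \emph{special} if it is a proper divisor of $4n+4$ and $p\not\equiv2\pmod4$. The first condition is equivalent to $\ell\mid2n+2$ and $\ell\le n+1$.

Each theorem in this section and the next gives a list of \emph{candidates} $(D,\nu)$. Its assertion is that \eqref{goal} holds, where $D_p$ is the least $D$ in the list and $\cS$ consists of the weights $\nu$ of the candidates with $D=D_p$.

\begin{theorem}\label{B1}
If $p$ is not special, the candidates are the rows of the following table whose condition holds.
\[
\begin{array}{c|l|c|c}
b&\text{condition}&D&\nu\\ \hline
(s+1)\ell&p\text{ odd and }s\text{ even}&b(b-2n+1)/p&(b-2n+1)\omega_1\\
(s+1)\ell&p\text{ even or }s\text{ odd}&2b(b-2n+2)/p&(b-2n+2)\omega_2\\
s\ell&p\text{ even and }b\text{ odd}&b(2n+1-b)/p&\omega_{2n+1-b}\\
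s\ell&p\text{ odd or }b\text{ even};\ b\ge n+2&2b(2n+2-b)/p&2\omega_{2n+2-b}\\
\ell&p\equiv2\ (\mathrm{mod}\ 4),\ s\ge2\text{ even}&(2n+1-b)/2&\omega_b
\end{array}
\]
\end{theorem}

\begin{theorem}\label{B2}
If $p$ is special, the candidates are
\[
\Bigl(\frac{16(n+1)}p,\ 4\omega_2\Bigr)\quad\text{and}\quad
\Bigl(\frac{2\ell(2n+3-\ell)}p,\ \omega_1+\omega_{\ell-1}+\omega_{\min(\ell,n)}\Bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{B1}]
We check \eqref{star}. Let $b\in\cB$, $b\le2n$, and $a=a_b$. If $b$ is thin, then $a+b=2n+1$ and $a\le2n$ is even, so \eqref{star} holds. If $b$ is thick, then $a+b=2n+2$, and a failure of either part of \eqref{star} implies $\ell\mid a$. Then $\ell\mid2n+2$ and $\ell\le n+1$, so $p\equiv2\pmod4$ because $p$ is not special. But now $\ell$ is thin, and
\[
G(\ell)=\ell(2n+1-\ell)<2\ell(2n+2-\ell)\le2ab=G(b),
\]
a contradiction. So Proposition~\ref{generic} applies. The table lists $(G(b)/p,\nu_b)$ for the indices allowed by its part~(2) and by \eqref{star}; note that $s\ell>n$ if $s\ge1$.
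\end{proof}

\begin{proof}[Proof of Theorem~\ref{B2}]
Here $\ell\ge2$. The indices $b\le2n$ are $\ell,2\ell,\dots,2n+2-\ell$. They are thick and are permuted by $b\mapsto a_b=2n+2-b$, so their terms $T_b$ sum to zero by Lemma~\ref{leading}. By \eqref{energies}, such a $J_b$ has a unique next lowest term, namely
\[
[y,y-2\to\rho_1+3,\rho_1+1]\quad(b\ge3),\qquad [y\to\rho_1+3]\quad(b=2).
\]
Its energy is $2b(2n+3-b)$, which on these indices is least only at $b=\ell$. There $|y|=\rho_{\min(\ell,n)}$, and $|y-2|=\rho_{\ell-2}$ if $\ell\ge3$. Sorting the coordinates gives the second candidate.

The first index beyond $2n$ is $2n+2$. It is thick, and $T_{2n+2}=\chi_{4\omega_2}$ has energy $16(n+1)$. This is the first candidate. Larger thick indices have larger $G$. A thin index $b>2n$ requires $p$ odd, and has $G(b)\ge(p+3)(2n+2+p)$. This exceeds $16(n+1)$ if $p\ge5$, and exceeds the energy $12n$ of the second candidate if $p=3$.

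Thus every remaining term has greater energy than one of the two candidates. Their weights differ, so Lemma~\ref{reduce} applies.
\end{proof}

\begin{rem}
The lists of \cite[Theorems~4.7 and~4.8]{JW26} are obtained by substitution. In Theorem~\ref{B1}, the values of $D$ at $b=(s+1)\ell$, $s\ell$, $\ell$ are the numbers $D^{(1)},D^{(2)},D^{(3)}$ of their Theorem~4.7(3). For odd $p$ and $s=1$ they are the two numbers in their Theorem~4.8(5). The admissible levels are those with $s=0$, where there is one candidate, and those with $\ell=2n-1$ or $2n$, where $b=\ell$ gives the minimum $1$ or $2$. For the small values of $p$ we get the following, with the minimum underlined.
\[
\begin{array}{c|c|ccc|c}
p&n&b=(s+1)\ell&b=s\ell&b=\ell&\nu\\ \hline
2&\text{any}&6n+3&4n&\underline{n}&\omega_1\\
3&0\bmod3&4(2n+3)/3&\underline{8n/3}&&2\omega_2\\
3&1\bmod3&\underline{(4n+2)/3}&16(n-1)/3&&2\omega_1\\
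6&0\bmod3&5(2n+3)/3&4n/3&\underline{n-1}&\omega_3\\
6&1\bmod3&2n+1&8(n-1)/3&\underline{n-1}&\omega_3\\
6&2\bmod3&8(n+1)/3&\underline{(2n-1)/3}&&\omega_2\\
8&\text{even}&3n+6&\underline{n}&&2\omega_2
\end{array}
\]

In Theorem~\ref{B2}, write $2n+2=k\ell$. The second value of $D$ minus the first has the sign of $(k-1)(\ell-4)-3$. So the second candidate alone occurs for $p=3,4,8$, with $D_p=4n,\,2n+1,\,2n-1$, and for $(p,n)=(5,4),(12,5)$. Both occur for $(5,9)$ and $(7,6)$. The first alone occurs for $(12,8)$ and $(16,7)$, where $(k-1)(\ell-4)=4$, and whenever $(k-1)(\ell-4)>4$. In the last case the formula of \cite[Theorem~4.7(3)]{JW26} gives the same answer, since there $D^{(1)}=8k\ell/p<2(k-1)\ell^2/p\le D^{(2)}$ and $D^{(3)}=\infty$.
\end{rem}

\section{\texorpdfstring{Type $C_n$}{Type Cn}}

Let $\g$ be of type $C_n$, $n\ge3$. Now $\ell=p$ and $s=\lfloor2n/p\rfloor$, and a candidate $(D,\nu)$ has energy $2pD$.

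\begin{theorem}\label{C1}
If $p\nmid n+1$ and $p\ne n+2$, the candidates are the rows of the following table whose condition holds. In a row attaining the minimum, the subscript of $\omega$ is at most $n$.
\[
\begin{array}{c|l|c|c}
b&\text{condition}&D&\nu\\ \hline
(s+1)p&p\text{ and }s\text{ even}&b(b-2n)/(2p)&(b-2n)\omega_1\\
(s+1)p&p\text{ or }s\text{ odd}&b(b-2n+1)/p&(b-2n+1)\omega_2\\
sp&s\text{ odd}&b(2n+3-b)/p&2\omega_{2n+3-b}\\
2p\lfloor s/2\rfloor&s\ge2&b(2n+2-b)/(2p)&\omega_{2n+2-b}
\end{array}
\]
\end{theorem}

\begin{theorem}\label{C2}
In the remaining cases the candidates are as follows.
\begin{enumerate}
\item If $n+1=kp$: the pair $(6k,\,3\omega_2)$ and, when $k\ge2$, the pair $(2n+4-2p,\ \omega_1+\omega_{2p-1})$.
\item If $p=n+2$: the pairs $(10,\,5\omega_2)$ and $(n+3,\ 2\omega_1+2\omega_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{C1}]
The table lists $(G(b)/(2p),\nu_b)$ for the indices allowed by Proposition~\ref{generic}(2), so it suffices to check \eqref{star}. Let $b\in\cB$, $b\le2n$, and $a=a_b$.

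If $b$ is thin, then $2p\mid b$ and $a=2n+2-b\le2n$. A failure of \eqref{star} gives $2p\mid a$, hence $p\mid n+1$, which is excluded.

If $b$ is thick, then $b/p$ is odd and $a+b=2n+3$. If $a$ is an index, then $p$ and $b$ are odd, so $a\le2n$ is even and therefore thin. If $a,b>n$, then $b\in\{n+1,n+2\}$, and the hypotheses leave only $b=n+2\ge3p$. But then $2p$ is thin and $G(2p)\le(n+1)^2<G(b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C2}]
The candidates have distinct weights. By Lemma~\ref{reduce} it suffices to exhibit them as terms of $J$, and to show that all other terms vanish, cancel, or have greater energy than some candidate.

(1) The first index beyond $2n$ is $2n+2$. It is thick, and $T_{2n+2}=\chi_{3\omega_2}$ has energy $12(n+1)$. This is the first candidate. Larger thick indices have larger $G$. A thin index $b>2n$ requires $p$ even, and has $G(b)\ge(p+2)(2n+2+p)$. This exceeds $12(n+1)$ if $p\ge4$, and exceeds the energy $8n$ of the second candidate if $p=2$.

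If $k=1$, the only other index is $p$, which is thick and has $y=0$. A nonzero term of its first sum has $v+v'\le-3$. By \eqref{energies}, all nonzero terms of $J_p$ have energy at least $2p(p+3)$. This exceeds $12p$, since $p\ge4$.

Let $k\ge2$. The thin indices $b\le2n$ are $2p,4p,\dots,2n+2-2p$. They are permuted by $b\mapsto a_b=2n+2-b$, so their terms $T_b$ sum to zero. The next term of the third sum has $v=y-1$ and energy $b(2n+4-b)$, which on these indices is least only at $b=2p$. There it is
\[
-[-\rho_{2p-1}\to n+2]=\chi_{\omega_1+\omega_{2p-1}},
\]
the second candidate. For every index $b\le2n$, the terms of the first two sums have energy at least $g_2(b)\ge2p(2n+3-p)>2p(2n+4-2p)$.

(2) The index $2p$ is thick, and $T_{2p}=\chi_{5\omega_2}$ has energy $20p$. For $b\ge3p$ we have $G(b)\ge g_1(3p)=3p(p+4)>20p$. The remaining index $p$ is thick and has $y=1$. Among the nonzero terms of its first sum, $v+v'$ is largest only at $(1,-2)$. This term is
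\[
[1,-2\to n+4,n+1]=\pm\chi_{2\omega_1+2\omega_n},
\]
of energy $2p(n+3)$. The terms of the second sum have energy at least $4p(n+1)$, which is greater.
\end{proof}

\begin{rem}
Under the hypotheses of Theorem~\ref{C1}, the cases $s=0$, $s=1$ and $s\ge2$ of its table are parts (1)--(2), (3) and (4) of \cite[Theorem~5.7]{JW26}. For $p\le4$, substitution gives the following entries of \cite[Theorem~5.8]{JW26}.
\[
\begin{array}{c|c|ccc|c}
p&n&b=(s+1)p&b=sp,\ s\text{ odd}&b=2p\lfloor s/2\rfloor&\nu\\ \hline
2&\text{even}&n+1&&\underline{n}&\omega_2\\
3&0\bmod3&4(2n+3)/3&&\underline{2n/3}&\omega_2\\
3&1\bmod3&(4n+2)/3&&\underline{4(n-1)/3}&\omega_4\\
4&0\bmod4&n+2&&\underline{n/2}&\omega_2\\
4&1\bmod4&\underline{(n+1)/2}&&n-1&2\omega_1\\
4&2\bmod4&5(n+2)/2&3n/2&\underline{3(n-2)/2}&\omega_6
\end{array}
\]

Theorem~\ref{C2}(2) is the second half of their Theorem~5.7(3). In Theorem~\ref{C2}(1) with $k\ge2$, the second value of $D$ minus the first has the sign of $(k-1)(p-3)-2$. So the second candidate alone occurs for $p=2,3$ and for $(p,n)=(4,7)$. Both occur for $(4,11)$ and $(5,9)$, and otherwise only the first does. For $p\ge5$ and $(p,n)\ne(5,4),(5,9),(6,11)$, the minimum in their Theorem~5.7 is also attained only at $6k$, because its other entries are $(2k-1)(p+1)$ and, when $k\ge2$, $2(k-1)p$.
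\end{rem}

\section{Associated Weyl elements in Kashiwara--Tanisaki character formulas}

\subsection{The integral Weyl group and its alcoves}
Let $\widehat W$ be the integral Weyl group of $\kappa\Lambda_0$, and let $\widehat W_0(\lambda)$ be the stabilizer of $\lambda$ for its dot action $\circ$. For $\lambda$ of level $\kappa$, write $\bar\lambda$ for the finite part of $\lambda+\widehat\rho$. The map $\lambda\mapsto\bar\lambda$ is injective on each orbit, because the norm of $\lambda+\widehat\rho$ is constant there. It turns $t_\gamma$ into translation by $(\kappa+h^\vee)\gamma$, and $s_{j\delta-\alpha}$ into the reflection in the hyperplane $2(x|\alpha)=jp/q$.

The root $j\delta-\alpha$ is integral when $jp/q\in(\alpha|\alpha)\ZZ$. So $\widehat W$ is the affine reflection group of the hyperplanes
\[
x_i\pm x_j\in\ell\ZZ\quad(i<j),\qquad 2x_i\in m\ZZ .
\]
Its translation lattice is $\ell F$, where $F=\ZZ^n$ if $m=\ell$, and $F$ is the lattice of integer vectors with even sum if $m=2\ell$. Its fundamental alcove is
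\[
A=\{x:\ x_1>\dots>x_n>0,\ x_1+x_2<\ell,\ 2x_1<m\}.
\]

We use the following standard facts \cite[Chapters~4 and~5]{Hum90}. The closure $\bar A$ is a fundamental domain. The length of $w$ is the number of hyperplanes separating $A$ from $wA$, and left multiplication by the reflection in any of these hyperplanes shortens $w$. The stabilizer of a point $x$ acts simply transitively on the \emph{chambers at $x$}, the regions cut out by the hyperplanes through $x$.

\subsection{Longest and shortest coset representatives}
Let $x$ be strictly dominant, and put $x^+=x+\varepsilon\rho$ for a sufficiently small $\varepsilon>0$. Let $\eta^0_i=-\lfloor x_i/\ell+\frac12\rfloor$. The coordinates of $x^++\ell\eta^0$ have distinct absolute values, all in $(0,\ell/2)$. If $\eta^0\in F$, put $\eta(x)=\eta^0$. Otherwise take the coordinate of largest absolute value, and subtract its sign from the corresponding entry of $\eta^0$ to get $\eta(x)\in F$. This is the nearest-point rule of Conway and Sloane \cite{CS82}. Choose $w_x\in W$ so that $w_x^{-1}(x^++\ell\eta(x))$ is dominant, and put
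\[
h_x=t_{-c\eta(x)}w_x\in\widehat W,\qquad c=\ell/(\kappa+h^\vee).
\]

These are the elements of \cite[\S6.2]{JW26}. Indeed, among coordinates that have equal absolute value at $\varepsilon=0$, the perturbation ranks first the nonnegative ones by increasing position, then the negative ones by decreasing position. This is the rule for ties used there.

The passage from $\eta^0$ to $\eta(x)$ at most replaces the largest absolute value $M$ by $\ell-M$. So the sum of the two largest absolute values remains below $\ell$, and
\begin{equation}\label{alcove}
x^+\in h_xA .
\end{equation}
The next proof is the familiar alcove description of extremal coset representatives; cf.\ \cite[II.6]{Jan03} and the proof of \cite[Proposition~3.2]{JSW26}.

\begin{theorem}[{\cite[Theorem~6.2.3]{JW26}}]\label{cosets}
For $\nu\in\cS$, put $\widetilde y=h_\rho$, $\widetilde z=h_{\rho+\nu}$, $\widetilde z_0=\widetilde z\,\widetilde y^{-1}$ and $\Lambda=\widetilde y^{-1}\circ\kappa\Lambda_0$. Then $\Lambda$ is dot-dominant, and $\widetilde z\circ\Lambda=\widetilde z_0\circ\kappa\Lambda_0=\lambda_\nu$. Each of $\widetilde y$ and $\widetilde z$ is the unique longest element of its left coset modulo $\widehat W_0(\Lambda)$, and $\widetilde z_0$ is the unique shortest element of $\widetilde z_0\widehat W_0(\kappa\Lambda_0)$.
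\end{theorem}

\begin{proof}
By \eqref{alcove}, both $\bar\Lambda=\widetilde y^{-1}(\rho)$ and $\widetilde z^{-1}(\rho+\nu)$ lie in $\bar A$. In particular $\Lambda$ is dot-dominant. Since $\chi_\nu$ occurs in $J$, we have $\lambda_\nu=ws_{j\delta-\alpha}\circ\kappa\Lambda_0$ for some $w\in W$ and some triple $(\alpha,r,j)$ of Theorem~\ref{GK}. The two points of $\bar A$ are therefore conjugate under $\widehat W$, hence equal. This gives $\widetilde z\circ\Lambda=\lambda_\nu$.

Let $x$ be $\rho$ or $\rho+\nu$. The alcoves $wA$ with $w\in h_x\widehat W_0(\Lambda)$ have $x$ in their closures and lie in distinct chambers at $x$. A hyperplane not containing $x$ separates all or none of them from $A$. A hyperplane through $x$ has an equation $(\,\cdot\,|\alpha)=(x|\alpha)>0$ with $\alpha$ a positive root, so it separates $x^+$ from $A$. Thus the chamber $C_x^+$ containing $h_xA$ is opposite to the chamber $C_x^-$ containing $A$, and $h_x$ is strictly longer than the other elements of its coset.

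Finally, $\widetilde z_0$ maps $\rho$ to $\rho+\nu$ and $C_\rho^+$ to $C_{\rho+\nu}^+$, so it maps $C^-_\rho$ to $C^-_{\rho+\nu}$. Hence $\widetilde z_0^{-1}A\subset C_\rho^-$. For any other $w\in\widetilde z_0\widehat W_0(\kappa\Lambda_0)$, some hyperplane through $\rho$ separates $w^{-1}A$ from $A$. If $\sigma$ is the reflection in it, then $w\sigma$ is a shorter element of the same coset.
\end{proof}

\end{document}
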